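\documentclass[reqno]{amsart}

\usepackage{booktabs}
\usepackage{mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title[Best constants for the product of modified Bessel functions]{Best constants for the product of modified Bessel functions and for all its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C10; Secondary 26D07, 34A40, 44A10}


\begin{abstract}
Let $P_\nu=I_\nu K_\nu$, $h=(2P_\nu)^{-2}-x^2-\nu^2$ and $H=-xP_\nu/P_\nu'-x^2-\nu^2$. We show that, for all $x>0$ and $\nu>-1$,
\[
-1<h<\frac15-\frac{54}{625(\nu^2+4)},\qquad -1<H<\frac7{20}-\frac{108}{625(\nu^2+8)} .
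\]
The upper bounds improve those of Segura and Suzuki for every $\nu$, and the coefficients $54/625$ and $108/625$ are optimal. The lower bound for $H$ settles a question of these authors. For each fixed $\nu>-1$ we characterize the best constants by classifying the stationary points of $h$ and $H$, and we prove that the best upper constants increase with $\nu\ge0$. We also extend the bounds $1/5$ and $7/20$ to the $n$th derivative of $P_\nu$ with respect to $x^2$, where the optimal constants are $(n+1)/(2n+5)$ and $(6n+1)/(8n+12)$.
\end{abstract}

\maketitle

\section{Introduction}

Many inequalities are known for the product $P_\nu(x)=I_\nu(x)K_\nu(x)$; see \cite{BJPS,Segura,SS1}. The simplest uniformly accurate ones are conveniently stated in terms of
\[
h=\frac1{4P_\nu(x)^2}-x^2-\nu^2,\qquad H=-\frac{xP_\nu(x)}{P_\nu'(x)}-x^2-\nu^2 .
\]
The bound $h<1/5$ was conjectured by Segura \cite{Segura} and proved by Segura and Suzuki \cite{SS1}. In \cite{SS2} the same authors used the maximum principle to obtain, for $x>0$,
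\begin{equation}\label{eq:known}
\begin{aligned}
h&<1/5\quad(\nu>-1),&\qquad h&>-1/4\quad(\nu\ge1/2),\\
H&<7/20\quad(\nu>-1),&\qquad H&>-1\quad(\nu\ge1/2).
\end{aligned}
\end{equation}
They left open whether $H>-1$ persists for $-1<\nu<1/2$, as their computations suggested \cite[Remark 4.2]{SS2}. Also, the constants $1/5$ and $7/20$ are sharp only in the limit $\nu\to\infty$. For fixed $\nu$, the maxima of $h$ and $H$ were studied numerically in \cite[Table 1]{SS2}.

Our first theorem gives lower bounds in the whole range and improves both upper bounds for every order.

\begin{theorem}[Product and logarithmic derivative]\label{thm:main}
For $x>0$ and $\nu>-1$,
\begin{equation}\label{eq:main}
-1<h<\frac15-\frac{54}{625(\nu^2+4)},\qquad -1<H<\frac7{20}-\frac{108}{625(\nu^2+8)} .
\end{equation}
In this range, neither lower bound can be raised. The coefficients $54/625$ and $108/625$ cannot be increased, even if $4$ and $8$ are replaced by other positive numbers.
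\end{theorem}

The functions $h$ and $H$ are the first members of two infinite families. With $(-1)!!=1$, let
\[
f_n=\frac2{(2n-1)!!}\Bigl(-\frac1x\frac d{dx}\Bigr)^nP_\nu(x),\qquad n\ge0 .
\]
These functions are positive by \eqref{eq:laplace} below, and we define
\begin{alignat*}{3}
q_n&=f_n^{-2/(2n+1)},\qquad& h_n&=q_n-x^2-\nu^2,\qquad&&n\ge0,\\
Q_n&=f_{n-1}/f_n,& H_n&=Q_n-x^2-\nu^2,\qquad&&n\ge1 .
\end{alignat*}
Thus $h_0=h$ and $H_1=H$.

\begin{theorem}[All derivatives]\label{thm:all}
For $x>0$, $\nu>-1$ and $n\ge1$,
\begin{equation}\label{eq:all}
-n^2<h_n<\frac{n+1}{2n+5},\qquad -n^2<H_n<\frac{6n+1}{8n+12}.
\end{equation}
For each $n$, these are the best four constants independent of $x$ and $\nu$.
\end{theorem}

The third theorem concerns a fixed order. Throughout, $X$ denotes one of the functions $h_n$ $(n\ge0)$ or $H_n$ $(n\ge1)$. The best constants for $X$ at the order $\nu$ are
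\[
m(\nu)=\inf_{x>0}X,\qquad M(\nu)=\sup_{x>0}X .
\]

\begin{theorem}[Fixed order]\label{thm:fixed}
Let $\nu>-1$. All stationary points of $X$ on $(0,\infty)$ are nondegenerate, and the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\nu\ge1/2$, there is exactly one stationary point, and $X=M(\nu)$ there. Moreover, $m(\nu)=-1/4$ for $h_0$, and $m(\nu)=-\min\{\nu^2,n^2\}$ for $H_n$. For $h_n$ with $n\ge1$,
\[
m(\nu)=-\nu^2+\prod_{k=-n}^n\max\{\nu+k,0\}^{2/(2n+1)} .
\]
\item If $-1<\nu<1/2$ and $\nu\ne-1/2$, there are exactly two stationary points, where $X$ takes the values $m(\nu)$ and $M(\nu)$. If $\nu=-1/2$, there is exactly one, where $X=m(\nu)$, and $M(\nu)=-1/4$.
\item If $X=h_0$ or $X=H_n$, then $M$ is strictly increasing on $[0,\infty)$ and $m$ is strictly increasing on $[0,1/2]$. Also, $M(-\nu)<M(\nu)$ for $0<\nu<1$.
\end{enumerate}
\end{theorem}

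The idea of evaluating a differential equation for $h$ or $H$ at an extremum comes from \cite{SS1,SS2}, as does the use of Debye's expansion to prove sharpness. We combine it with the classical Stieltjes and Laplace representations of $P_\nu$ and with the rule of signs for Laplace transforms. Related ways of transferring monotonicity patterns through integral transforms are developed in \cite{KVZ,YT}. See \cite{Suzuki} for transforms with kernel $J_\nu^2$ and for an account of Hartman's results on the shape of $xP_\nu(x)$.

Section \ref{sec:prelim} contains the representations and the differential equations. Theorems \ref{thm:fixed}, \ref{thm:all} and \ref{thm:main} are proved in Sections \ref{sec:fixed}, \ref{sec:all} and \ref{sec:main}, respectively, apart from the optimality statements, which are collected in Section \ref{sec:sharp}. Section \ref{sec:cons} gives consequences for monotonicity and complete monotonicity.

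\section{Preliminaries}\label{sec:prelim}

From now on $f_n$, $X$, etc.\ are regarded as functions of $t=x^2$. We write
\[
\theta=t\frac d{dt},\qquad a=n+\frac12,\qquad \beta=\nu^2-\frac14,\qquad Y=X+t+\nu^2 ,
\]
so that $Y$ is $q_n$ or $Q_n$. Note that $f_0=2P_\nu$ and $f_n'=-af_{n+1}$.

\subsection{Integral representations}

For $\nu>-1$ one has $P_\nu(x)=\int_0^\infty rJ_\nu(r)^2(x^2+r^2)^{-1}dr$ \cite[6.535]{GR}. Hence
\begin{equation}\label{eq:stieltjes}
f_n(t)=\frac{2^{n+1}n!}{(2n-1)!!}\int_0^\infty\frac{rJ_\nu(r)^2}{(t+r^2)^{n+1}}\,dr .
\end{equation}
Weber's integral $\int_0^\infty re^{-sr^2}J_\nu(r)^2dr=(2s)^{-1}e^{-1/(2s)}I_\nu(1/(2s))$ \cite[10.22.67]{DLMF} turns this into
\begin{equation}\label{eq:laplace}
f_n(t)=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}e^{-ts}G(s)\,ds,\qquad
G(s)=\sqrt{\frac\pi s}\,e^{-1/(2s)}I_\nu\Bigl(\frac1{2s}\Bigr)>0 .
\end{equation}
The standard expansions of $I_\nu$ \cite[10.25.2, 10.40.1]{DLMF} give
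\begin{equation}\label{eq:Gasy}
G(s)=e^{-\beta s}\bigl(1-\beta s^2+\mathcal O(s^3)\bigr)\quad(s\to0),\qquad
G(s)\sim C_\nu s^{-\nu-1/2}\quad(s\to\infty),
\end{equation}
with $C_\nu>0$. Put $R=-G'/G$. Then $R(0^+)=\beta$, and $sR(s)\to\nu+1/2$ as $s\to\infty$. The modified Bessel equation becomes $s^2G''+(2s-1)G'-\beta G=0$, that is,
\begin{equation}\label{eq:riccati}
s^2R'=s^2R^2+(1-2s)R-\beta .
\end{equation}

Let $c$ be real and $b=\nu^2+c$. From \eqref{eq:laplace} we obtain
\begin{align}
(H_n-c)f_n&=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}e^{-ts}G(s)\bigl(R(s)-b\bigr)\,ds,\label{eq:Hint}\\
f_n-(t+b)^{-a}&=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}e^{-ts}\bigl(G(s)-e^{-bs}\bigr)\,ds .\label{eq:hint}
\end{align}
The first formula, in which $f_{n-1}$ has been integrated by parts, holds for $t>0$. The second holds for $t>\max\{0,-b\}$.

\subsection{Differential equations}

For real $w$ put $y=1-w$, and define
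\begin{equation}\label{eq:hat}
\begin{aligned}
\widehat H_n(w)&=aw(1-w)-(n-aw)^2=-\tfrac14+2ay-a(a+1)y^2,\\
\widehat h_n(w)&=\frac1{1-w}\int_w^1\widehat H_{n+1}=-\tfrac14+(a+1)y-\tfrac13(a+1)(a+2)y^2 .
\end{aligned}
\end{equation}
Let $\widehat X$ be the quadratic corresponding to $X$. We can write
\[
\widehat X(w)=c_*-\kappa(w-\xi_*)^2,\qquad \kappa>0,\quad 0<\xi_*<1,
\]
where $c_*=(n+1)/(2n+5)$ for $h_n$ and $c_*=(6n+1)/(8n+12)$ for $H_n$.

\begin{lemma}\label{lem:ode}
We have
\begin{alignat}{2}
\theta\bigl((\theta+n)^2-\nu^2\bigr)f_n&=t(\theta+a)f_n,\qquad&&n\ge0,\label{eq:third}\\
(\theta+n)^2f_n&=-H_nf_n,&&n\ge1.\label{eq:second}
\end{alignat}
Suppose that $X=h_0$ or $X=H_n$. Set $\alpha=1$, $\xi=t/Q_1$ in the first case, and $\alpha=a$, $\xi=t/Q_{n+1}$ in the second. With $E=\widehat X(\xi)-X$, we then have
\begin{gather}
\theta X=\alpha(\xi Y-t),\qquad \theta\xi=\xi(1-\xi)-E/\alpha,\label{eq:system}\\
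-\theta^2X+\bigl(1+(\alpha-1)\xi\bigr)\theta X=YE,\qquad (1-\xi)Y=\nu^2+X-\theta X/\alpha .\label{eq:X}
\end{gather}
\end{lemma}

\begin{proof}
For $n=0$, \eqref{eq:third} is the known equation
\[
x^2P_\nu'''+3xP_\nu''+(1-4x^2-4\nu^2)P_\nu'-4xP_\nu=0
\]
(see \cite[Section 4]{SS2}). If \eqref{eq:third} holds for $n-1$, substituting $\theta f_{n-1}=-(a-1)tf_n$ gives $((\theta+n)^2-\nu^2)f_n=tf_n-f_{n-1}$. This is \eqref{eq:second}, and applying $\theta$ to it gives \eqref{eq:third} for $n$.

For $X=H_n$ we have $\theta\log f_n=-a\xi$. Hence $\theta Q_n=a\xi Q_n-(a-1)t$, while \eqref{eq:second} reads $H_n=a\,\theta\xi-(n-a\xi)^2$. For $X=h_0$ we have $\theta\log q_0=\xi$, and the equation $4q_0\theta^2q_0-5(\theta q_0)^2=4q_0^2h_0$ of \cite[Lemma 3]{SS1} reads
\begin{equation}\label{eq:h0}
h_0=\theta\xi-\xi^2/4 .
\end{equation}
This proves \eqref{eq:system} in both cases. To obtain \eqref{eq:X}, substitute $t=\xi Y-\theta X/\alpha$ into $\theta^2X=\alpha(Y\theta\xi+\xi\,\theta X-(1-\xi)t)$ and into $Y=X+t+\nu^2$.
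\end{proof}

\begin{lemma}\label{lem:limits}
As $t\to\infty$,
\begin{equation}\label{eq:infty}
h_n=-\frac14+\frac{(a+1)\beta}t+\mathcal O(t^{-2}),\qquad H_n=-\frac14+\frac{2a\beta}t+\mathcal O(t^{-2}).
\end{equation}
As $t\to0^+$,
\begin{equation}\label{eq:zero}
f_n(t)\sim\begin{cases}
C_\nu\,\Gamma(n-\nu)\,t^{\nu-n}/\Gamma(a),&-1<\nu<n,\\
C_\nu\log(1/t)/\Gamma(a),&\nu=n,\\
\prod_{k=-n}^n(\nu+k)^{-1},&\nu>n .
\end{cases}
\end{equation}
Consequently $X(0^+)=-\nu^2$ if $\nu\le n$. If $\nu>n$, then $H_n(0^+)=-n^2$ and
\[
h_n(0^+)=\prod_{k=-n}^n(\nu^2-k^2)^{1/(2n+1)}-\nu^2\le-\frac{n(n+1)}3 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:laplace} and \eqref{eq:Gasy}, $f_n=(t+\beta)^{-a}(1-a(a+1)\beta t^{-2}+\mathcal O(t^{-3}))$ as $t\to\infty$, which gives \eqref{eq:infty}. The same two formulas give the first two cases of \eqref{eq:zero}. If $\nu>n$, dominated convergence in \eqref{eq:laplace} shows that $f_n(0^+)$ is finite and that $\theta f_n$ and $\theta^2f_n$ tend to $0$. So $H_n(0^+)=-n^2$ by \eqref{eq:second}, and the third case follows by induction from $f_0(0^+)=1/\nu$. The last estimate is the inequality between the arithmetic and geometric means.
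\end{proof}

\section{Best constants for a fixed order}\label{sec:fixed}

We use Laguerre's rule of signs \cite[Part V, Chapter 1]{PS}: if $\varphi\not\equiv0$ is continuous and changes sign $k$ times on $(0,\infty)$, then its Laplace transform has at most $k$ zeros, counted with multiplicity, in an open half-line of absolute convergence.

Since $\log(e^{bs}G(s))=-\int_0^s(R-b)$, the function $G-e^{-bs}$ has no more sign changes than $R-b$. Neither vanishes identically, because $G$ is not an exponential. Also, every zero of $h_n-c$ satisfies $t+b=q_n>0$. Thus \eqref{eq:Hint} and \eqref{eq:hint} give
\begin{equation}\label{eq:count}
\#\{\text{zeros of }X-c,\text{ with multiplicity}\}\le\#\{\text{sign changes of }R-\nu^2-c\}.
\end{equation}

\begin{lemma}\label{lem:R}
For every real $b$, the function $R-b$ changes sign at most twice. If $\nu\ge1/2$, then $R>0$, and $R-b$ changes sign at most once when $b\le\beta$.
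\end{lemma}

The inequality $R>0$ is due to Gronwall \cite{Gronwall}.

\begin{proof}
Let $\omega(s)=s^2e^{1/s-bs}G(s)>0$. By \eqref{eq:riccati},
\[
\bigl(\omega(R-b)\bigr)'=s^{-2}\omega\,p_b,\qquad p_b(s)=b^2s^2-2bs+b-\beta .
\]
So $R-b$ has at most one more sign change than $p_b$ on $(0,\infty)$. If $p_b$ has two, then $b>0$ and $b>\beta$. In that case $R-b$ is negative near both endpoints, and its number of sign changes is even. This proves the first assertion.

Let $\nu\ge1/2$. As $p_0=-\beta\le0$ and $R>0$ for large $s$, we have $R>0$ everywhere. This disposes of $b\le0$. If $0<b\le\beta$, then $\omega(R-b)$ first decreases and then increases, and it is negative for large $s$. Hence it changes sign at most once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}\,\textup{(i)} and \textup{(ii)}]
By \eqref{eq:count} and Lemma \ref{lem:R}, $X$ takes no value more than twice, counted with multiplicity. Therefore every stationary point is nondegenerate and is a strict global extremum. It remains to decide when $M$ and $m$ are attained.

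We first show that
\begin{equation}\label{eq:Mpos}
M(\nu)>0\qquad\text{for }\nu>0 .
\end{equation}
By \eqref{eq:second} and \eqref{eq:h0},
\[
\theta^2(t^nf_n)=-H_n\,t^nf_n,\qquad \theta^2f_0^{1/2}=-\tfrac14h_0f_0^{1/2}.
\]
For $\nu>0$ the functions $t^nf_n$ and $f_0^{1/2}$ are bounded and nonconstant, so they are not convex in $\log t$. This proves \eqref{eq:Mpos} for $H_n$ and $h_0$. If $h_n\le0$ everywhere, then $f_n\ge(t+\nu^2)^{-a}$, and $n$ integrations over $(t,\infty)$ give $h_0\le0$, which is false. Since $X(0^+)\le0$ and $X(\infty)=-1/4$, the supremum is attained for $\nu>0$.

If $-1<\nu\le0$, then \eqref{eq:zero} shows that, as $t\to0^+$,
\[
q_n\asymp t^{(n-\nu)/(n+1/2)},\qquad \frac{Q_n}t\to\frac{n-1/2}{n-1-\nu}\in(0,\infty],
\]
except that $q_0\asymp(\log t)^{-2}$ when $\nu=0$. Hence, for $\nu\neq-1/2$, the difference $X-X(0^+)=Y-t$ has the sign of $\nu+1/2$ for small $t$. Together with \eqref{eq:infty}, this gives the following.
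\begin{itemize}
\item If $-1/2<\nu\le0$, then $X>X(0^+)>-1/4$ for small $t$.
\item If $|\nu|<1/2$, then $X<-1/4<X(0^+)$ for large $t$.
\item If $-1<\nu<-1/2$, then $X<X(0^+)<-1/4$ for small $t$, and $X>-1/4$ for large $t$.
\end{itemize}
So both extrema are attained when $\nu<1/2$ and $\nu\ne-1/2$. For $\nu=-1/2$ we have $G=1+e^{-1/s}$, so $X<-1/4$ by \eqref{eq:Hint} and \eqref{eq:hint}, and both endpoint limits equal $-1/4$. This proves (ii).

Finally, let $\nu\ge1/2$. An attained minimum would give a double zero of $X-c$ with $c\le-1/4$, contrary to \eqref{eq:count} and Lemma \ref{lem:R}. Thus $m(\nu)=\min\{X(0^+),-1/4\}$, and Lemma \ref{lem:limits} gives the values in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}\,\textup{(iii)}]
Let $0\le\nu_1<\nu_2$. We treat two cases together:
\[
c=M(\nu_2)>0,\qquad\text{or}\qquad \nu_2<1/2\ \text{ and }\ c=m(\nu_2)<-1/4 .
\]
The numbers $b_j=\nu_j^2+c$ satisfy $0<b_1<b_2$ in the first case and $b_1<b_2<0$ in the second. Let $X_j$, $Y_j$, $\xi_j$ be the functions of order $\nu_j$, evaluated at $t=|b_j|\tau$, and let $\theta$ act on $\tau$. Put
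\[
y_j=\frac{Y_j}{|b_j|},\qquad u=y_2-y_1=\frac{X_2-c}{|b_2|}-\frac{X_1-c}{|b_1|},\qquad \zeta=\xi_2-\xi_1 .
\]
In both cases,
\[
X_2-X_1=|b_1|u+(1-b_1/b_2)(X_2-c)\le|b_1|u .
\]
Hence \eqref{eq:system} gives
\[
\theta u=\alpha\xi_2u+\alpha y_1\zeta,\qquad \theta\zeta\le k\zeta+|b_1|u/\alpha ,
\]
with a smooth function $k$. After multiplying $u$ and $\zeta$ by positive integrating factors, we obtain functions $U$ and $Z$ with $\theta U=r_1Z$ and $\theta Z\le r_2U$, where $r_1,r_2>0$ are smooth. Therefore
\begin{equation}\label{eq:super}
\theta\bigl(r_1^{-1}\theta U\bigr)-r_2U\le0 .
\end{equation}

The function $u$ is positive near both endpoints. At infinity it tends to $(c+\frac14)(|b_1|^{-1}-|b_2|^{-1})>0$. At the origin, for $X=h_0$, we have $y_j(0^+)=\nu_j^2/|\nu_j^2+c|$, which is larger for $j=2$. For $X=H_n$ we use \eqref{eq:zero}. According as
\[
\nu_j<n-1,\qquad \nu_j=n-1,\qquad n-1<\nu_j<n,\qquad \nu_j=n,\qquad \nu_j>n,
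\]
the function $y_j$ is asymptotic to
\[
\frac{(n-\frac12)\tau}{n-1-\nu_j},\qquad C\tau\log\frac1\tau,\qquad C\tau^{n-\nu_j},\qquad \frac C{\log(1/\tau)},\qquad \frac{\nu_j^2-n^2}{\nu_j^2+c},
\]
with constants $C>0$. So again $y_2>y_1$ for small $\tau$.

By \eqref{eq:super} and the strong maximum principle \cite[Chapter 1]{PW}, $u>0$ everywhere. In the first case this gives $X_1<c$ everywhere, so $M(\nu_1)<M(\nu_2)$. In the second it gives $X_1<c$ at the point where $X_2=c$, so $m(\nu_1)<m(\nu_2)<-1/4=m(1/2)$.

For $0<\nu<1$, the connection formula $I_{-\nu}=I_\nu+\frac2\pi\sin(\pi\nu)K_\nu$ shows that replacing $\nu$ by $-\nu$ multiplies $G$ by a strictly increasing function of $s$ that exceeds $1$. This increases $f_0$. It also increases the mean of $s$ with respect to the weight $s^{a-2}e^{-ts}G(s)$, and this mean is $(a-1)/Q_n$. Hence $X$ strictly decreases at every point. By (ii) and \eqref{eq:Mpos}, $M(-\nu)<M(\nu)$.
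\end{proof}

\section{Derivatives of arbitrary order}\label{sec:all}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:all}]
By \eqref{eq:second},
\[
(H_n+n^2)f_n=-(\theta+2n)\theta f_n=at(\theta+2n+1)f_{n+1}.
\]
This is positive by \eqref{eq:stieltjes}, because
\[
(\theta+2n+1)\frac1{(t+r^2)^{n+2}}=\frac{(n-1)t+(2n+1)r^2}{(t+r^2)^{n+3}}>0 .
\]
So $H_n>-n^2$. Next,
\begin{equation}\label{eq:incr}
\frac d{dt}\bigl((t+\nu^2-1)f_0^2\bigr)=f_0f_1(H_1+1)>0 ,
\end{equation}
and $(t+\nu^2-1)f_0^2\to1$ at infinity. Thus $h_0>-1$. Finally, $q_n^{2n+1}=q_0Q_1^2\cdots Q_n^2$, so for $n\ge1$ the function $q_n$ is a geometric mean of quantities exceeding $t+\nu^2-n^2$. Hence $h_n>-n^2$.
\end{proof}

\begin{remark}
For $n=1$ the computation gives the identity
\[
xP_\nu(x)+(x^2+\nu^2-1)P_\nu'(x)=12x^3\int_0^\infty\frac{r^3J_\nu(r)^2}{(x^2+r^2)^4}\,dr,\qquad\nu>-1 ,
\]
which answers the question in \cite[Remark 4.2]{SS2}. The positivity involved, $(t^3f_0'')'>0$, is a classical property of Stieltjes functions; compare \cite{Widder}.
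\end{remark}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:all}]
We must show that $M(\nu)<c_*$. By Theorem \ref{thm:fixed} we may assume that $c=M(\nu)$ is attained at a point $t_0$, where $\theta X=0$ and $\theta^2X<0$. For $X=H_n$, equation \eqref{eq:X} gives $E(t_0)>0$, so $c<\widehat X(\xi(t_0))\le c_*$.

For $X=h_n$ with $n\ge1$ we use an integrated form of \eqref{eq:third}. Suppose that $c\ge c_*$; in particular $c\ge2/7$. Put
\[
b=\nu^2+c>0,\qquad T=t+b,\qquad w=t/T,\qquad \Pi(\theta)=\theta\bigl((\theta+n)^2+c\bigr).
\]
The function $U=f_n-T^{-a}$ is nonnegative, and $U=\theta U=0<\theta^2U$ at $t_0$. Equation \eqref{eq:third} can be written as $T^{a-1}\Pi(\theta)f_n=\theta(T^af_n)$. Since $T^af_n$ equals $1$ at $t_0$ and tends to $1$ at infinity,
\begin{equation}\label{eq:two}
\int_{t_0}^\infty T^{a-1}\,\Pi(\theta)T^{-a}\,\frac{dt}t+\int_{t_0}^\infty T^{a-1}\,\Pi(\theta)U\,\frac{dt}t=0 .
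\end{equation}

Using $\theta w=w(1-w)$, we find $\Pi(\theta)T^{-a}=-atT^{-a-1}(c-\widehat H_{n+1}(w))$. Since $dw=bT^{-2}dt$, the first integral in \eqref{eq:two} equals
\[
-\frac ab\int_{w_0}^1\bigl(c-\widehat H_{n+1}(w)\bigr)dw=-\frac ab(1-w_0)\bigl(c-\widehat h_n(w_0)\bigr)\le0,\qquad w_0=w(t_0).
\]

We integrate the second one by parts. The boundary terms at infinity vanish because $\theta^jU=\mathcal O(t^{-a})$, and we get
\[
-\bigl(T^{a-1}\theta^2U\bigr)(t_0)+\int_{t_0}^\infty U\,\Pi(-\theta)T^{a-1}\,\frac{dt}t .
\]
Here
\[
\Pi(-\theta)T^{a-1}=-(a-1)\,tT^{a-2}\Bigl[c+\bigl(1-n+(a-2)w\bigr)^2+(a-2)w(1-w)\Bigr].
\]
For $n\ge2$ the bracket is clearly positive. For $n=1$ it equals $c+\frac34w^2-\frac12w\ge c-\frac1{12}>0$. So the second integral in \eqref{eq:two} is strictly negative, a contradiction.
\end{proof}

\section{The product and its logarithmic derivative}\label{sec:main}

In this section $X$ is $h$ or $H$, and we use the notation of Lemma \ref{lem:ode}. Since $c_*-X=\kappa(\xi-\xi_*)^2+E$, we look for a lower bound for $E$ that is positive near $\xi=\xi_*$. The two functions are treated together, with the constants in Table \ref{tab:const}.

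\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccccccccccc}
\toprule
$X$&$\alpha$&$c_*$&$\kappa$&$\xi_*$&$\eta_0$&$L$&$A$&$B$&$D$&$N_0$&$d$\\
\midrule
$h$&$1$&$\frac15$&$\frac54$&$\frac25$&$\frac15$&$\frac{15}2$&$\frac{54}{625}$&$\frac{36}{125}$&$1$&$\frac{21}{10}$&$4$\\
$H$&$\frac32$&$\frac7{20}$&$\frac{15}4$&$\frac35$&$\frac4{35}$&$\frac{105}4$&$\frac{108}{625}$&$\frac95$&$\frac94$&$4$&$8$\\
\bottomrule
\end{tabular}
\caption{The constants. In both rows $L=2\kappa(\alpha+2)$ and $\eta_0=(1-\xi_*)/(\alpha+2)$.}
\label{tab:const}
\end{table}

Put
\[
\eta=\xi-\xi_*,\qquad V=\xi(1-\xi),\qquad g=LV^2(\eta_0-\eta),\qquad \ell=A-B\eta-\tfrac32\kappa\eta^2 .
\]

\begin{lemma}\label{lem:poly}
For $0\le\xi\le1$ we have:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell\le g$, with equality only at $\eta=0$;
\item $\ell<4g\le0$ if $\eta\ge\eta_0$;
\item $\widehat X(\xi)+(L/\alpha)V(2\eta_0-\eta)<D$;
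\item $-\frac14-(L/\alpha)V(\eta-\eta_0)\ge D-\frac34N_0$ if $\eta\ge\eta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each pair of expressions below, the first refers to $h$ and the second to $H$. The decimals in the identities are exact.

(a) The quotient $(g-\ell)/\eta^2$ equals
\[
0.195+7.5(\eta+0.2)^2(1-\eta),\qquad (2.145-6.6\xi+13.5\xi^2)+26.25\xi^2(1-\xi).
\]
Both are positive, since the quadratic in parentheses has no real zero.

(b) Let $\delta=\eta-\eta_0\ge0$. Then $V^2$ is at most $\frac6{25}(\frac6{25}-\frac15\delta)$, respectively $\frac{10}{49}(\frac{10}{49}-\frac37\delta)$. It follows that $4g-\ell$ is at least
\[
0.046-0.69\delta+3.3\delta^2,\qquad 0.1-1.3\delta+14\delta^2 .
\]
Both discriminants are negative.

(c) The left-hand side equals
\[
0.92-1.2\eta-5.75\eta^2+7.5\eta^3,\qquad 1.31-5\eta-4.25\eta^2+17.5\eta^3 .
\]
On $0\le\xi\le1$ these cubics are largest at $\eta=-4/45$ and $\eta=-5/21$, where they are less than $0.98$ and $2.03$.

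(d) We have $V\delta\le(1-\xi)\delta\le\frac14(1-\xi_*-\eta_0)^2$. So the left-hand side is at least $-11/20$, respectively $-17/28$, while the right-hand side is $-23/40$, respectively $-3/4$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\nu\ge\nu_0\coloneqq\sqrt{N_0-D}$, $N=\nu^2+D$ and $\sigma=1/(N+\frac32)$. Then $E>\sigma\ell$ for all $t>0$.
\end{lemma}

\begin{proof}
Note that $\nu_0>1$. By \eqref{eq:Hint} and $R>0$, we have $0<\xi<1$. By Lemma \ref{lem:limits}, $\xi\to0$ as $t\to0^+$ and $\xi\to1$ as $t\to\infty$, and $E\to0$ in both limits. Moreover, $\ell<g=0$ at $\xi=0$ and at $\xi=1$. So if the assertion fails, $E-\sigma\ell$ attains a nonpositive minimum at an interior point. We work at that point.

Put $\rho=N\sigma\in(\frac12,1)$, $v=\theta\xi=V-E/\alpha$, and
\begin{equation}\label{eq:phi}
\phi(\eta)=\kappa\eta^2+\sigma\ell=\sigma(\kappa N\eta^2-B\eta+A).
\end{equation}
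Then $E-\sigma\ell=c_*-X-\phi$. Also $v>0$, because $E\le\sigma g\le\sigma LV/4<\alpha V$. At the minimum, with primes denoting $d/d\eta$,
\[
\theta X=-\phi'v,\qquad \theta v=(1-2\xi-\sigma\ell'/\alpha)v,\qquad -\theta^2X\ge\phi''v^2+\phi'\theta v .
\]
The first equation in \eqref{eq:X} therefore gives
\[
YE\ge\phi''v^2-\phi'v\bigl((\alpha+1)\xi+\sigma\ell'/\alpha\bigr)
=2\kappa\rho\,v\bigl(v-(\alpha+1)\eta\xi\bigr)+vW,
\]
where
\[
W=\sigma B(\alpha+1)\xi+\frac{\sigma^2}\alpha(2\kappa N\eta-B)(3\kappa\eta+B).
\]
The second term of $W$ is a quadratic in $\eta$ with minimum $-B^2/(6\alpha N)\ge-\sigma B^2/3$. It can be negative only if $\eta>-B/(3\kappa)$. In that case $\xi>3/10$, so $(\alpha+1)\xi>3/5\ge B/3$. Hence $W\ge0$, and
\begin{equation}\label{eq:touch}
YE\ge2\kappa\rho\,v\bigl(v-(\alpha+1)\eta\xi\bigr).
\end{equation}

Multiply \eqref{eq:touch} by $1-\xi$. Use the second equation in \eqref{eq:X}, together with $v=V-E/\alpha$ and
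\begin{equation}\label{eq:Vid}
V-(\alpha+1)\eta\xi=(\alpha+2)\xi(\eta_0-\eta).
\end{equation}
The result is
\begin{equation}\label{eq:key}
E(\nu^2+S)\ge\rho g,\qquad
S=X+\frac v\alpha\bigl(\phi'+2\kappa\rho(1-\xi)\bigr)+\frac{\rho L}\alpha V(\eta_0-\eta).
\end{equation}
Observe that $\phi'+2\kappa\rho(1-\xi)=\sigma(NL\eta_0-B)$ lies in $(0,L\eta_0)$.

Suppose first that $\eta<\eta_0$. If $E\le0$, then $v\ge V$, and the right-hand side of \eqref{eq:touch} is positive by \eqref{eq:Vid}, which is impossible. So $E>0$, $v<V$ and $X<\widehat X(\xi)$. Lemma \ref{lem:poly}(c) then gives $S<D$. Consequently
\[
E(\nu^2+S)<EN\le\rho\ell\le\rho g,
\]
which contradicts \eqref{eq:key}.

Suppose now that $\eta\ge\eta_0$. Then $E\le\sigma\ell<0$, so $X>\widehat X(\xi)\ge\widehat X(1)=-1/4$. Lemma \ref{lem:poly}(d) gives $\nu^2+S\ge N-\frac34N_0\ge N/4$. By Lemma \ref{lem:poly}(b),
\[
E(\nu^2+S)\le\rho\ell/4<\rho g,
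\]
which again contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Let $\nu\ge\nu_0$. By Lemma \ref{lem:barrier} and \eqref{eq:phi},
\[
c_*-X>\min_\eta\phi=\frac A{\Lambda(N)},\qquad \Lambda(N)=\frac{N(N+\frac32)}{N-\lambda},
\]
where $\lambda=B^2/(4\kappa A)$ equals $24/125$ for $h$ and $5/4$ for $H$. The function $\Lambda(N)-N=(\lambda+\frac32)N/(N-\lambda)$ is decreasing, and $\Lambda(N_0)\le d$ in both cases. Hence
\[
M(\nu)<c_*-\frac A{\nu^2-\nu_0^2+d}\le c_*-\frac A{\nu^2+d},\qquad \nu\ge\nu_0 .
\]
For $-1<\nu<\nu_0$, Theorem \ref{thm:fixed}(iii) gives
\[
M(\nu)<M(\nu_0)<c_*-\frac Ad\le c_*-\frac A{\nu^2+d}.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

The lower bounds are optimal by Lemma \ref{lem:limits}. Indeed, $h_n(0^+)=H_n(0^+)=-n^2$ when $\nu=n\ge1$, and $h(0^+)=-\nu^2\to-1$ as $\nu\to-1$.

For the upper bounds let $t=\nu^2\tau$, $T=t+\nu^2$ and $w=\tau/(1+\tau)$. As $\nu\to\infty$, Debye's expansions \cite[\S10.41(ii), (iii)]{DLMF} give (compare \cite[Section 3]{SS1})
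\[
f_0=T^{-1/2}+\tfrac18\bigl(T^{-3/2}-6\nu^2T^{-5/2}+5\nu^4T^{-7/2}\bigr)+\mathcal O(\nu^{-5}).
\]
This holds locally uniformly in $|\arg\tau|<\pi$, so it may be differentiated in $\tau$. We get $f_n=T^{-a}(1-a\widehat h_n(w)/T+\mathcal O(\nu^{-4}))$. Since $a\widehat h_n-(a-1)\widehat h_{n-1}=\widehat H_n$, it follows that
\begin{equation}\label{eq:debye}
X(\nu^2\tau)=\widehat X(w)+\mathcal O(\nu^{-2})
\end{equation}
for every $X$, locally uniformly in $\tau>0$, and likewise for the $\tau$-derivatives. Taking $w=\xi_*$ shows that $c_*$ cannot be lowered. This completes the proof of Theorem \ref{thm:all}.

Now let $X=h_0$ or $X=H_n$. By \eqref{eq:debye}, its unique stationary point lies at $w=\xi_*+\mathcal O(\nu^{-2})$. At that point
\[
\xi=\frac tY=\xi_*+\mathcal O(\nu^{-2}),\quad Y=\frac{\nu^2}{1-\xi_*}+\mathcal O(1),\quad
-\theta^2X=2\kappa\xi_*^2(1-\xi_*)^2+\mathcal O(\nu^{-2}).
\]
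So \eqref{eq:X} yields
\begin{equation}\label{eq:Masy}
M(\nu)=c_*-\frac{2\kappa\xi_*^2(1-\xi_*)^3}{\nu^2}+\mathcal O(\nu^{-4}).
\end{equation}
The numerator is $54/625$ for $h$ and $108/625$ for $H$. This completes the proof of Theorem \ref{thm:main}.

By \eqref{eq:Masy}, the upper bounds in \eqref{eq:main} exceed the best constants by $\mathcal O(\nu^{-4})$, whereas the excess in \eqref{eq:known} is of exact order $\nu^{-2}$. Table \ref{tab:comp} illustrates this. The shifts $4$ and $8$ were chosen to keep the proof short, and we do not claim that they are the smallest possible.

\begin{table}[ht]
\centering
\begin{tabular}{rcccc}
\toprule
$\nu$&$\max h$&bound \eqref{eq:main}&$\max H$&bound \eqref{eq:main}\\
\midrule
0&0.03995&0.17840&0.07325&0.32840\\
2&0.18428&0.18920&0.31662&0.33560\\
5&0.19677&0.19702&0.34334&0.34476\\
10&0.19915&0.19917&0.34829&0.34840\\
\bottomrule
\end{tabular}
\caption{The upper bounds of Theorem \ref{thm:main} and the numerical maxima reported in \cite[Table 1]{SS2}. The bounds in \eqref{eq:known} are $0.2$ and $0.35$.}
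\label{tab:comp}
\end{table}

\section{Consequences}\label{sec:cons}

The first corollary refines \cite[Corollary 6.1]{SS2} and extends its second part to all $\nu>-1$.

\begin{corollary}
Let $\nu>-1$. As functions of $x>0$,
\[
\Bigl(x^2+\nu^2+\frac7{20}-\frac{108}{625(\nu^2+8)}\Bigr)P_\nu(x)^2\qquad\text{and}\qquad (x^2+\nu^2-1)P_\nu(x)^2
\]
are strictly decreasing and strictly increasing, respectively.
\end{corollary}

\begin{proof}
As in \eqref{eq:incr}, the derivative of $(t+\nu^2+c)f_0^2$ is $f_0f_1(H-c)$. Apply Theorem \ref{thm:main}.
\end{proof}

Recall that $F$ is completely monotonic if $(-1)^kF^{(k)}\ge0$ on $(0,\infty)$ for all $k\ge0$. Because the upper constants in \eqref{eq:all} stay bounded as $n\to\infty$, both upper bounds in \eqref{eq:known} have completely monotonic versions.

\begin{corollary}
Let $c\ge0$ and $F_\nu(t)=I_\nu(\sqrt t)K_\nu(\sqrt t)$.
\begin{enumerate}[label=\textup{(\roman*)}]
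\item The function $F_\nu(t)-\frac12(t+\nu^2+c)^{-1/2}$ is completely monotonic for every $\nu>-1$ if and only if $c\ge1/2$.
\item The function $-2(t+\nu^2+c)F_\nu'(t)-F_\nu(t)$ is completely monotonic for every $\nu>-1$ if and only if $c\ge3/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $T=t+\nu^2+c$. Applying $(-d/dt)^k$ to the two functions gives positive multiples of $f_k-T^{-k-1/2}$ and of $Tf_{k+1}-f_k$. These are nonnegative exactly when $h_k\le c$ and $H_{k+1}\le c$, respectively. By Theorems \ref{thm:main} and \ref{thm:all}, the conditions are therefore
\[
c\ge\sup_n\frac{n+1}{2n+5}=\frac12\qquad\text{and}\qquad c\ge\sup_n\frac{6n+1}{8n+12}=\frac34 .\qedhere
\]
\end{proof}

\end{document}
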